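\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\title{Virtually Gorenstein Noether algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{thm}{Theorem}
\newtheorem*{Thm1}{Theorem~1}
\newtheorem*{Thm2}{Theorem~2}
\newtheorem*{Thm3}{Theorem~3}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\mod}{\operatorname{mod}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\Inj}{Inj}
\DeclareMathOperator{\GProj}{GProj}
\DeclareMathOperator{\Gproj}{Gproj}
\DeclareMathOperator{\GInj}{GInj}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
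\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\kos}{/\!\!/}
\newcommand{\li}{\varinjlim}
\newcommand{\La}{\Lambda}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\def\C{{\mathcal C}}
\def\D{{\mathcal D}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\K{{\mathcal K}}
\def\T{{\mathcal T}}
\def\U{{\mathcal U}}
\def\V{{\mathcal V}}
\def\W{{\mathcal W}}
\def\X{{\mathcal X}}
\def\bfD{\mathbf D}
\def\bfK{\mathbf K}
\def\bfS{\mathbf S}

\begin{document}

\begin{abstract}
Beligiannis and Krause characterized the virtually Gorenstein Artin
algebras by means of a thick subcategory of finitely generated
modules. We give a characterization for all algebras that are
module-finite over a commutative noetherian ring, with no condition on
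that ring, and deduce that the property is left-right symmetric. The
original criterion by covariant finiteness is extended to all such
algebras over rings with a dualizing complex, and to all commutative
noetherian rings. In the commutative case the property is reduced to a
dichotomy at each maximal ideal.
\end{abstract}
\maketitle

\section{Introduction}

Fix a commutative noetherian ring $R$ and a \emph{Noether algebra}
$\La$, that is, an $R$-algebra which is finitely generated as an
$R$-module. We write $\Mod\La$ for the category of right
$\La$-modules, $\mod\La$ for the finitely generated ones, and we view
left modules as $\La^\op$-modules. The Gorenstein projective and the
Gorenstein injective modules form the subcategories $\GProj\La$ and
$\GInj\La$, and $\Gproj\La=\GProj\La\cap\mod\La$.

A subcategory of an abelian or triangulated category is \emph{thick}
if it is closed under direct summands and contains all terms of a
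short exact sequence, or of an exact triangle, as soon as it contains
two. The thick subcategory generated by $\X$ is $\Thick(\X)$. A
subcategory $\X$ of $\mod\La$ is \emph{covariantly finite} if each $M$
in $\mod\La$ has a \emph{left $\X$-approximation}, a map $M\to X$ with
$X\in\X$ through which all maps from $M$ to objects of $\X$
factor. Reversing arrows gives \emph{right approximations} and
\emph{contravariantly finite} subcategories.

One calls $\La$ \emph{virtually Gorenstein} if
\[(\GProj\La)^\perp={}^\perp(\GInj\La),\]
where orthogonals refer to $\Ext^i_\La$ for all $i>0$. The notion was
introduced for Artin algebras in \cite{BR}, studied in \cite{B}, and
carried over to other rings in \cite{ZAD,DLW}. It involves arbitrarily
large modules, and the main theorem of Beligiannis and Krause
\cite{BK} removes them.
\medskip

\emph{An Artin algebra is virtually Gorenstein if and only if the
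thick subcategory of $\mod\La$ generated by the projective and the
injective objects is covariantly finite, if and only if it is
contravariantly finite.}
\medskip

In positive Krull dimension there are partial results. Iyengar and
Krause describe totally acyclic complexes in the presence of a
dualizing complex \cite{IK1}, and show that Gorenstein algebras are
virtually Gorenstein \cite[Theorem~A.1]{IK2}. For orders over a
Cohen--Macaulay ring with canonical module $\omega$, Dey, Liu and Lu
\cite{DLL} identify $\Gproj\La$ with the left orthogonal of
$\Thick(\La,\Hom_R(\La,\omega))$. The closest result is due to Kimura,
Mifune, Otake and Takahashi \cite[Theorem~1.3]{KMOT}. It concerns a
complete Cohen--Macaulay local ring $R$ which is not Gorenstein, and
says that all Gorenstein projective modules are projective precisely
when $R$ and $\omega$ generate a covariantly (or contravariantly)
finite thick subcategory of maximal Cohen--Macaulay modules.

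Here we treat all Noether algebras. Let $\D(\La)$ be the thick
subcategory of $\bfD^b(\mod\La)$ generated by $\La$ and the objects of
finite injective dimension.

\begin{Thm1}
The following conditions on a Noether $R$-algebra $\La$ are equivalent.
\begin{enumerate}
\item $\La$ is virtually Gorenstein.
\item For each prime $\fp$ of $R$, the simple $\La_\fp$-modules lie in
the thick subcategory of $\bfD^b(\mod\La_\fp)$ generated by
$\D(\La_\fp)$ and the modules $G_\fp$ with $G\in\Gproj\La$.
\item The class ${}^\perp(\GInj\La)$ is closed under products.
\item Each module in $\GProj\La$ is a filtered colimit of modules in
$\Gproj\La$.
\item $\La^\op$ is virtually Gorenstein.
\end{enumerate}
\end{Thm1}

For Artin algebras, (4) and (5) are in \cite{BK}. Commutative rings
without a Govorov--Lazard theorem of the kind in (4) were found by
Holm and J{\o}rgensen \cite{HJ}.

Next, let $K(\fp)$ be the Koszul complex on a finite generating set of
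$\fp$, and put
\[\T(\La)=\{X\in\mod\La\mid X_\fp\otimes_R K(\fp)\in\D(\La_\fp)
\text{ for all }\fp\in\Spec R\}.\]
We show that this thick subcategory always equals
${}^\perp(\GInj\La)\cap\mod\La$. If $R$ has a dualizing complex
$\omega$, it consists of the modules in
$\Thick(\La,\mathbf R\!\Hom_R(\La,\omega))$. So for an Artin algebra
it is the subcategory considered in \cite{BK}.

\begin{Thm2}
If $\T(\La)$ is covariantly finite in $\mod\La$, then $\La$ is
virtually Gorenstein. The converse holds if $R$ has a dualizing
complex, and also if $\La$ is commutative.
\end{Thm2}

We do not know whether the converse holds without either hypothesis;
the exact obstruction is given in \S\ref{se:cov}. Contravariant
finiteness in $\mod\La$ is no longer equivalent to the other
conditions. For orders it becomes equivalent after passing to maximal
Cohen--Macaulay modules. This is Corollary~\ref{se:orders}, whose
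zero-dimensional case is the theorem of \cite{BK}. Combined with the
next result, it also contains the theorem of \cite{KMOT} quoted above.

\begin{Thm3}
A commutative noetherian ring $R$ is virtually Gorenstein if and only
if, for each maximal ideal $\fm$, the ring $R_\fm$ is Gorenstein or
all Gorenstein projective $R_\fm$-modules are projective.
\end{Thm3}

Like \cite{BK}, we work in the homotopy category of injective
modules. The proof given there uses the equivalence between projective
and injective modules, and the closure of $\GInj\La$ under
coproducts. Neither is at our disposal; in general, total acyclicity
of complexes of injectives does not even localize
\cite[Example~5.7]{HLZ1}. We use instead the left orthogonal of the
totally acyclic complexes, which does localize. The main step, in
\S\ref{se:construct}, is a noetherian induction that builds finitely
generated Gorenstein projective modules by removing one bad prime at a
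time.

\section{Complexes of injectives and localization}

\subsection{Torsion pairs and compact objects}\label{se:compact}

Let $\K$ be a compactly generated triangulated category and $\K^c$ its
subcategory of compact objects. For a set $\X$ of objects, let
$\Loc(\X)$ be the smallest thick subcategory that contains $\X$ and is
closed under coproducts. Its \emph{right orthogonal} $\V$ consists of
the $Y$ with $\Hom(X,Y[n])=0$ for all $X\in\X$ and $n\in\mathbb Z$.
These two subcategories form a \emph{torsion pair}: each $Y\in\K$ sits
in an exact triangle $U\to Y\to QY\to$ with $U\in\Loc(\X)$ and
$QY\in\V$; see \cite[\S\S4.9, 7.2]{K2}. The exact functor $Q$ is left
adjoint to the inclusion of $\V$ and has kernel $\Loc(\X)$. We refer
to the left adjoint of an inclusion as a \emph{reflection}.

When $\X\subseteq\K^c$, the following hold by \cite[\S2]{N1}.
\begin{enumerate}
\item[(C1)] The compact objects of the category $\Loc(\X)$ are those
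in $\Thick(\X)$.
\item[(C2)] A map from an object of $\K^c$ to an object of $\Loc(\X)$
factors through an object of $\Thick(\X)$.
\item[(C3)] $\V$ is closed under coproducts and compactly generated.
The functor $Q$ induces a fully faithful functor
$\K^c/\Thick(\X)\to\V^c$, which is dense up to direct summands.
\end{enumerate}
We also use Thomason's trick: if $V$ is a direct summand of an object
in a full triangulated subcategory, then $V\oplus V[1]$ lies in that
subcategory, since it is the cone of an idempotent.

\subsection{The homotopy category of injective modules}

Taking injective resolutions, we regard $\bfD^b(\Mod\La)$ as a full
subcategory of the homotopy category $\bfK(\Inj\La)$ of complexes of
injective modules. By \cite[\S2]{K1}, the latter is compactly
generated, its compact objects are those of $\bfD^b(\mod\La)$, and
\begin{equation}\label{eq:hom}
\Hom(M,Y[n])\cong H^n\Hom_\La(M,Y)
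\end{equation}
for each bounded complex of modules $M$ and each $Y\in\bfK(\Inj\La)$.

For a prime $\fp$, put $E(\fp)=\Hom_R(\La,E_R(R/\fp))$, where $E_R$
denotes the injective envelope over $R$. This bimodule is injective on
either side and artinian over $R_\fp$. Elements of $\fp$ act locally
nilpotently on it, and the other elements of $R$ act bijectively. An
injective $\La$-module $I$ is a direct summand of
$\Hom_R(\La,E_R(I))$, hence of a coproduct of modules $E(\fp)$.

The category $\bfK(\Inj\La_\fp)$ is a full subcategory of
$\bfK(\Inj\La)$, closed under coproducts, with reflection
$Y\mapsto Y_\fp$. For compact $X$, formula \eqref{eq:hom} gives
\begin{equation}\label{eq:loc}
\Hom(X,Y)_\fp\cong\Hom(X,Y_\fp)\cong\Hom(X_\fp,Y_\fp).
\end{equation}

\subsection{Koszul objects}

For an ideal $\fa=(x_1,\dots,x_r)$ of $R$ and a complex $Y$, put
$Y\kos\fa=Y\otimes_R K(x_1,\dots,x_r)$. This is an iterated cone, so
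it lies in $\Thick(Y)$. We say that an ideal \emph{annihilates} an
object if it annihilates its identity map. The following hold in
$\bfK(\Inj\La)$.
\begin{enumerate}
\item[(K1)] If $V(\fa)\subseteq V(\fb_1)\cup\dots\cup V(\fb_n)$, then
$Y\kos\fa\in\Thick(Y\kos\fb_1,\dots,Y\kos\fb_n)$.
\item[(K2)] If a power of $\fa$ annihilates $Y$, then
$Y\in\Thick(Y\kos\fa)$.
\item[(K3)] $\Hom(X,Y\kos\fa)\cong\Hom((X\kos\fa)[-r],Y)$.
\item[(K4)] $E(\fq)_\fp\kos\fp$ is contractible for primes
$\fq\ne\fp$.
\end{enumerate}
Here (K1) follows from the theorem of Hopkins and Neeman
\cite[Lemma~1.2]{N2}; it shows that the choice of generators will not
matter. For (K2), note that $Y$ is a direct summand of
$Y\kos(x_1^n,\dots,x_r^n)$ for large $n$. Property (K3) is the
self-duality of the Koszul complex. In (K4), either $E(\fq)_\fp=0$ or
some generator of $\fp$ acts bijectively on it.

If a $\La_\fp$-module $M$ is noetherian or artinian over $R_\fp$, then
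$M\kos\fp$ has cohomology of finite length. Hence
\[\U_\fp=\Loc(\La_\fp\kos\fp,\;E(\fp)\kos\fp)\]
is generated by compact objects of $\bfK(\Inj\La_\fp)$.

\subsection{The left orthogonal of the totally acyclic complexes}
\label{se:tac}

An acyclic complex $Y$ of injective modules is \emph{totally acyclic}
if $\Hom_\La(I,Y)$ is acyclic for all injective $I$. The cycles $Z^nY$
of such complexes are the \emph{Gorenstein injective} modules. Put
\[\W(\La)={}^\perp(\GInj\La)\quad\text{and}\quad
\U(\La)=\Loc(\{\La\}\cup\{E(\fp)\mid\fp\in\Spec R\}).\]
By \eqref{eq:hom}, the right orthogonal of $\U(\La)$ in
$\bfK(\Inj\La)$ consists of the totally acyclic complexes. This
torsion pair is taken from \cite[\S7]{K1} and \cite{BK}.

\begin{lem}
\begin{enumerate}
\item We have $\W(\La)=\U(\La)\cap\Mod\La$. This is a thick
subcategory of $\Mod\La$, closed under coproducts, which contains the
injective and the flat modules.
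\item An acyclic $Y\in\bfK(\Inj\La)$ sits in an exact triangle
$Z^0Y\to Y\to Y'\to$ with $Y'\in\Loc(\{Y^n\mid n<0\})$. In particular,
$Y\in\U(\La)$ if and only if $Z^0Y\in\W(\La)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For acyclic $Y$ and $i>0$ we have
$\Ext^i_\La(M,Z^nY)\cong\Hom(M,Y[n+i])$. This gives everything except
the claim on flat modules. That claim holds because an acyclic complex
of cotorsion modules has cotorsion cycles \cite{BCE}.

(2) The subcomplex $Y^{\ge0}$ is an injective resolution of $Z^0Y$.
The quotient $Y'=Y^{<0}$ is the homotopy colimit of its bounded brutal
truncations.
\end{proof}

\subsection{A local-global principle}\label{se:lg}

The next result is in the spirit of the local-global principles in
\cite{BIK,St}.

\begin{prop}
Localization at $\fp$ maps $\U(\La)$ to $\U(\La_\fp)$, and
$\U_\fp\subseteq\U(\La_\fp)\subseteq\U(\La)$. For $Y\in\bfK(\Inj\La)$
the following are equivalent.
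\begin{enumerate}
\item $Y\in\U(\La)$.
\item $Y_\fp\kos\fp\in\U_\fp$ for all primes $\fp$.
\item $Y_\fp\kos\fp\in\U(\La)$ for all primes $\fp$.
\end{enumerate}
\end{prop}
\begin{proof}
The first sentence is checked on generators, using that the flat
module $\La_\fp$ lies in $\U(\La)$. The implication
(1) $\Rightarrow$ (2) is also checked on generators, using (K4), and
(2) $\Rightarrow$ (3) is clear.

(3) $\Rightarrow$ (1): Suppose $Y\notin\U(\La)$, and choose an ideal
$\fp$ maximal such that $N=Y\kos\fp$ is not in $\U(\La)$. By (K1) it
is prime. Let $\eta\colon N\to QN$ be the reflection into the totally
acyclic complexes. For $s\in R\setminus\fp$, the cone of $s$ on $N$
lies in $\U(\La)$ by maximality, so $s$ is invertible on $QN$. Thus
$QN\to(QN)_\fp$ is an isomorphism by \eqref{eq:loc}, and $\eta$
factors through $N_\fp$. As $N_\fp\in\U(\La)$ by (3), we get $\eta=0$.
Hence $QN=0$, a contradiction.
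\end{proof}

\subsection{The finitely generated modules in $\W(\La)$}\label{se:fg}

Since $\D(\La_\fp)\subseteq\U(\La_\fp)$, Proposition~\ref{se:lg} and
(C1) yield
\begin{equation}\label{eq:D}
X\kos\fp\in\Thick(\La_\fp\kos\fp,\;E(\fp)\kos\fp)\subseteq\D(\La_\fp)
\quad\text{for all }X\in\D(\La_\fp).
\end{equation}
The same reasoning extends part of \cite[Theorem~2]{BK}.

\begin{thm}
We have $\T(\La)=\W(\La)\cap\mod\La$.
\end{thm}
\begin{proof}
Let $X\in\mod\La$. If $X\in\W(\La)$, then $X_\fp\kos\fp$ is a compact
object of $\U_\fp$, and so lies in $\D(\La_\fp)$ by (C1). If
$X\in\T(\La)$, then $X$ satisfies condition (3) of
Proposition~\ref{se:lg}.
\end{proof}

In particular, $\T(\La)$ does not depend on the choice of $R$.

\section{Gorenstein projective modules and filtered colimits}

\subsection{Totally acyclic complexes of projectives}\label{se:proj}

An acyclic complex $T$ of projective modules is \emph{totally acyclic}
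if $\Hom_\La(T,P)$ is acyclic for all projective $P$. The modules
$\Coker(T^{-1}\to T^0)$ are the \emph{Gorenstein projective} ones. For
a module in $\Gproj\La$ one can choose $T$ with finitely generated
terms, and we then call $T$ \emph{finite}. The functor
$T\mapsto T^*=\Hom_\La(T,\La)$ is a duality between the finite totally
acyclic complexes over $\La$ and over $\La^\op$.

Write $M^+=\Hom_{\mathbb Z}(M,\mathbb Q/\mathbb Z)$. A complex is
\emph{pure acyclic} if its tensor product with every left module is
acyclic. We need two facts.
\begin{enumerate}
\item[(P1)] Each map from a complex of projective modules to a pure
acyclic complex is null-homotopic \cite[Theorem~3.6]{E}.
\item[(P2)] Each complex of flat modules receives a map with pure
acyclic cone from a complex of projective modules \cite[\S8]{N4}.
\end{enumerate}

In the next lemma, sufficiency holds over any ring by
\cite[Theorem~4.4]{SS}. Necessity is a recent theorem of Hua, Li and
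Zhang \cite{HLZ2}, for which we include a proof.

\begin{lem}
An acyclic complex $T$ of projective $\La$-modules is totally acyclic
if and only if $T\otimes_\La I$ is acyclic for all injective left
modules $I$.
\end{lem}
\begin{proof}
Let $T$ be totally acyclic. It suffices to treat $I=E(\fp)$. Choose a
maximal ideal $\fm\supseteq\fp$. Let $A$ be the $\fm$-adic completion
of $R$, let $J=E_R(R/\fm)$, and let $\omega$ be a normalized dualizing
complex of $A$, chosen as a bounded complex of injectives. By local
duality, the bounded complex of flat modules $\Hom_A(\omega,J)$ is
isomorphic in $\bfD(\Mod R)$ to the stable Koszul complex of $R$ on
generators of $\fm$. The latter has finite projective dimension over
$R$. So
\[\La\otimes_R\Hom_A(\omega,J)\cong\Hom_A(\Hom_R(\La,\omega),J)\]
has finite projective dimension over $\La$. Since $\Hom_\La(T,-)$
preserves quasi-isomorphisms of bounded complexes, it takes this
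complex to an acyclic one. By adjunction,
$T\otimes_\La\Hom_R(\La,\omega)$ is acyclic.

Now take a prime $\mathfrak P$ of $A$ over $\fp$, and let $C$ be the
stable Koszul complex of $A_{\mathfrak P}$ on generators of
$\mathfrak P$. It is a bounded complex of flat $A$-modules, so
$T\otimes_\La\Hom_R(\La,\omega\otimes_AC)$ is acyclic. The bounded
complex of injectives $\omega\otimes_AC$ is homotopy equivalent to a
shift of $E_A(A/\mathfrak P)$. This module is injective over $R$ and
contains $R/\fp$, so it has $E_R(R/\fp)$ as a direct summand.
\end{proof}

\subsection{A description of $\W$ by tensor products}\label{se:tor}

For a class $\X$ of right modules, let $\X^\top$ consist of the left
modules $N$ with $\Tor_i^\La(X,N)=0$ for all $i>0$ and $X\in\X$. The
notation ${}^\top\mathcal Y$ is used in the same way for a class of
left modules. As $T\otimes_\La N\cong\Hom_{\La^\op}(T^*,N)$ for finite
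$T$, we have
\begin{equation}\label{eq:top}
(\Gproj\La)^\top=(\Gproj\La^\op)^\perp.
\end{equation}

\begin{prop}
We have $\W(\La^\op)=(\GProj\La)^\top$. In particular, this class is
closed under filtered colimits and contained in
$(\Gproj\La^\op)^\perp$.
\end{prop}
\begin{proof}
A left module $N$ lies in $(\GProj\La)^\top$ if and only if
$T\otimes_\La N$ is acyclic for each totally acyclic complex $T$ of
projectives. By Lemma~\ref{se:proj}, $T^+$ is a totally acyclic
complex of injectives. So
$(T\otimes_\La N)^+\cong\Hom_{\La^\op}(N,T^+)$ is acyclic when
$N\in\W(\La^\op)$.

Now let $N\notin\W(\La^\op)$. By Proposition~\ref{se:lg} for
$\La^\op$, there is a prime $\fp$ such that $N'=N_\fp\kos\fp$ is not
in $\U_\fp$. In $\bfK(\Inj\La_\fp^\op)$, form the triangle
$U\to N'\xrightarrow{\eta}Y\to$ with $U\in\U_\fp$ and $Y$ right
orthogonal to $\U_\fp$. Since $Y\ne0$, there is a non-zero map
$g\colon X_0\to Y$ with $X_0$ compact. By (C2), the composite
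$X_0\to U[1]$ factors through a compact object $C\in\U_\fp$. Complete
to a triangle $X\to X_0\to C\to$. Then $X\to X_0\to Y$ equals $\eta f$
for some $f\colon X\to N'$. We have $\eta f\ne0$, for otherwise $g$
would factor through $C$ and vanish.

The complex $Y^+$ consists of flat modules. For
$M\in\bfD^b(\Mod\La_\fp^\op)$, evaluation gives a natural map
\[\theta\colon H^0(Y^+\otimes_\La M)\longrightarrow\Hom(M,Y)^+,\]
which is bijective for $M\in\bfD^b(\mod\La_\fp^\op)$. Choose
$u\in H^0(Y^+\otimes_\La X)$ with $\theta(u)(\eta f)\ne0$. Then
$\theta(f_*u)(\eta)\ne0$, so $Y^+\otimes_\La N'$ is not acyclic.

Put $F=Y^+\kos\fp$, so that
$F\otimes_\La M\cong Y^+\otimes_\La(M_\fp\kos\fp)$ for each left
module $M$. This complex is not acyclic for $M=N$. It is acyclic for
$M=\La$ and $M=E(\fp)$ by the bijectivity of $\theta$, and for
$M=E(\fq)$ with $\fq\ne\fp$ by (K4). By (P2) there is a complex $T$ of
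projective $\La$-modules with the same properties. It is totally
acyclic by Lemma~\ref{se:proj}, so $N\notin(\GProj\La)^\top$.
\end{proof}

\subsection{Cogenerating thick subcategories}\label{se:cogen}

Let $\C$ be a subcategory of $\mod\La$ which contains $\La$ and is
closed under extensions, direct summands and kernels of epimorphisms.
Let $\li\C$ be the class of filtered colimits of modules in $\C$. The
following is known; see \cite[\S4]{CB} for (L1) and (L2), and
\cite[\S2]{AT} for (L3).
\begin{enumerate}
\item[(L1)] $M\in\li\C$ if and only if each map from a finitely
generated module to $M$ factors through a module in $\C$.
\item[(L2)] $\li\C$ is closed under products if and only if $\C$ is
covariantly finite.
\item[(L3)] We have
$\li\C={}^\top(\C^\top)={}^\perp((\li\C)^\perp)$, and each module is a
quotient of a module in $\li\C$ by a submodule in $(\li\C)^\perp$.
\end{enumerate}
Call $\C$ \emph{cogenerating} if each finitely generated module embeds
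in a module in $\C$.

\begin{prop}
Let $\C$ be a cogenerating thick subcategory of $\mod\La$ with
$\La\in\C\subseteq\T(\La)$. Then $\li\C=\W(\La)$ and $\C=\T(\La)$.
\end{prop}
\begin{proof}
Put $\X=\li\C$. We have $\X\subseteq\W(\La)$ by
Proposition~\ref{se:tor}, and $\X$ contains the injective modules by
(L1).

Let $M\in\X$ be a submodule of an injective module $I$. We claim that
$I/M\in\X$. Let $f\colon X\to I/M$ be a map with $X\in\mod\La$, and
lift it to a projective presentation of $X$. The induced map from the
syzygy of $X$ to $M$ factors through some $C\in\C$. A pushout gives an
exact sequence $0\to C\to N\to X\to0$ in $\mod\La$ and a map from it
to $0\to M\to I\to I/M\to0$ which ends in $f$. Embed $N$ in some
$C'\in\C$ and extend $N\to I$ to $C'$. Then $f$ factors through
$C'/C\in\C$, and the claim follows from (L1).

Consequently each module in $\X\cap\X^\perp$ is injective. By (L3),
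each $Y\in\X^\perp$ is then a quotient of an injective module by a
submodule in $\X^\perp$. Iterate this and splice with an injective
resolution of $Y$. We obtain an acyclic complex of injectives with all
cycles in $\X^\perp$, and it is totally acyclic because $\X$ contains
the injectives. Thus $\X^\perp\subseteq\GInj\La$, and
$\W(\La)\subseteq{}^\perp(\X^\perp)=\X$. Finally,
$\X\cap\mod\La=\C$ by (L1).
\end{proof}

\section{Virtually Gorenstein Noether algebras}

\subsection{Constructing finitely generated Gorenstein projectives}
\label{se:construct}

Let $\bfS(\La)$ be the subcategory of acyclic complexes in
$\bfK(\Inj\La)$. It is the right orthogonal of the compact object
$\La$, so (C3) applies to it and to its reflection $\sigma$. We write
$\sigma$ also for the reflection over $\La_\fp$. Localizing the
defining triangle shows that $(\sigma Y)_\fp\cong\sigma(Y_\fp)$. By
(C3), localization therefore maps $\bfS(\La)^c$ to $\bfS(\La_\fp)^c$,
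and \eqref{eq:loc} holds for $X\in\bfS(\La)^c$ and $Y\in\bfS(\La)$.
Put $\U_\ac(\La)=\U(\La)\cap\bfS(\La)$, and note that $\sigma$ maps
$\U(\La)$ to $\U_\ac(\La)$.

\begin{prop}
Suppose that $\W(\La)$ is closed under products. For each prime $\fp$
and each simple $\La_\fp$-module $S$, there is $G\in\Gproj\La$ such
that
\[S\in\Thick(\La_\fp,\;E(\fp)\kos\fp,\;G_\fp).\]
\end{prop}
\begin{proof}
Write $\bfS=\bfS(\La)$ and $\U_\ac=\U_\ac(\La)$. By
Lemma~\ref{se:tac}, $\U_\ac$ is closed under products, so the quotient
functor $\bfS\to\bfS/\U_\ac$ preserves products. The quotient has
small morphism sets, being equivalent to the category of totally
acyclic complexes. Brown representability for the dual
\cite[\S8.6]{N3} gives a left adjoint of the quotient functor. Hence
there is a reflection $L\colon\bfS\to\U_\ac$, by the dual of
\cite[Proposition~4.9.1]{K2}.

Let $X\in\bfS^c$. For a prime $\fq$ and $U\in\U_\ac(\La_\fq)$ we have
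\[\Hom((LX)_\fq,U)\cong\Hom(LX,U)\cong\Hom(X,U)\cong\Hom(X_\fq,U).\]
So $X_\fq\to(LX)_\fq$ is the reflection of $X_\fq$ into
$\U_\ac(\La_\fq)$; here we use Proposition~\ref{se:lg}. It follows
from \eqref{eq:loc} that
\[\End(LX)_\fq\cong\Hom(X,LX)_\fq\cong\End((LX)_\fq).\]
Therefore the set
\[\Sigma(X)=\{\fq\in\Spec R\mid(LX)_\fq\ne0\}\]
is the closed set defined by the annihilator of $LX$. It contains only
primes with $X_\fq\ne0$, and it is empty only if $LX=0$.
\smallskip

\emph{Step 1. Let $\fq$ be minimal in $\Sigma(X)$ and put
$B=\sigma(E(\fq)\kos\fq)\in\bfS(\La_\fq)^c$. There is an exact triangle
\[X'\longrightarrow X\oplus X[1]\longrightarrow C\longrightarrow\]
in $\bfS^c$ such that a power of $\fq$ annihilates $C$, we have
$C_\fq\in\Thick(B)$, and
$\Sigma(X')\subseteq\Sigma(X)\setminus\{\fq\}$.}

Put $V=(LX)_\fq$. By Proposition~\ref{se:lg}, $V\kos\fq\in\U_\fq$, and
applying $\sigma$ gives $V\kos\fq\in\Loc(B)$. Since $\fq$ is minimal,
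a power of $\fq$ annihilates $V$. Thus $V\in\Loc(B)$ by (K2). On
$\Loc(B)\subseteq\U_\ac(\La_\fq)$, the functor $\Hom(V,-)$ agrees with
$\Hom(X_\fq,-)$ and so preserves coproducts. Hence $V\in\Thick(B)$ by
(C1).

Consider the objects isomorphic to $C_\fq$ for some $C\in\bfS^c$
annihilated by a power of $\fq$. By \eqref{eq:loc} they form a full
triangulated subcategory of $\bfS(\La_\fq)$. Each simple
$\La_\fq$-module is the localization of a finitely generated
$\La/\fq\La$-module, so its image under $\sigma$ lies in this
subcategory. Hence so does $B$, and Thomason's trick gives
$V\oplus V[1]\cong C_\fq$ for such an object $C$.

By \eqref{eq:loc} there is a map $X\oplus X[1]\to C$ whose
localization at $\fq$ is, up to a unit of $R_\fq$, the reflection into
$\U_\ac(\La_\fq)$. Complete it to a triangle as displayed. Then
$\Hom(X'_\fq,-)$ vanishes on $\U_\ac(\La_\fq)$, so
$\fq\notin\Sigma(X')$. Moreover,
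$\Sigma(C)\subseteq V(\fq)\subseteq\Sigma(X)$, and the exactness of
$L$ gives $\Sigma(X')\subseteq\Sigma(X)$.
\smallskip

\emph{Step 2. If $X\in\bfS^c$ and $\fp\notin\Sigma(X)$, then $X_\fp$
is a direct summand of $X''_\fp$ for some $X''\in\bfS^c$ with
$LX''=0$.}

We use noetherian induction on the closed set $\Sigma(X)$. If it is
empty, take $X''=X$. Otherwise apply Step~1 to a minimal element
$\fq$. As $\fp\notin V(\fq)$, we have $C_\fp=0$, and so
$X'_\fp\cong X_\fp\oplus X_\fp[1]$. The induction hypothesis applies
to $X'$.
\smallskip

\emph{Step 3. If $X\in\bfS^c$ and $LX=0$, then $X\in\Thick(\sigma G)$
for some $G\in\Gproj\La$.}

Each object of $\bfD^b(\mod\La)/\Thick(\La)$ is a shift of a module.
So by (C3) and Thomason's trick, $X\oplus X[1]$ is a shift of
$\sigma M$ for some $M\in\mod\La$. Then $\Hom(M,-)$ vanishes on
$\U_\ac$. Let $W\in\W(\La)$, take an injective resolution $I$ of $W$,
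and put
\[Y=\prod_{n\ge0}I[n]\Big/\coprod_{n\ge0}I[n].\]
The inclusion of the coproduct is a degreewise split
quasi-isomorphism, so $Y$ is an acyclic complex of injectives. The
module $Z^0Y=\prod_nZ^nI/\coprod_nZ^nI$ lies in $\W(\La)$ by
Lemma~\ref{se:tac} and the hypothesis. Thus $Y\in\U_\ac$, and
\[0=\Hom(M,Y)\cong\prod_{n\ge0}\Ext^n_\La(M,W)\Big/
\coprod_{n\ge0}\Ext^n_\La(M,W).\]
So $\Ext^n_\La(M,W)=0$ for large $n$. The bound can be chosen
independently of $W$, because $\W(\La)$ is closed under products.
Hence a finitely generated syzygy $G$ of $M$ lies in
${}^\perp\W(\La)$, and $X\in\Thick(\sigma G)$.

A familiar argument (compare \cite{BK,DLL}) shows that $G$ is
Gorenstein projective. Let $G\to P$ be a left approximation by
finitely generated projectives; it exists since $\Hom_\La(G,\La)$ is
finitely generated. As $\W(\La)$ is closed under syzygies, each map
$G\to W$ with $W\in\W(\La)$ lifts to a free module, and so factors
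through $P$. Taking $W$ injective shows that $G\to P$ is a
monomorphism, and then its cokernel lies again in ${}^\perp\W(\La)$.
Iterating, and splicing with a projective resolution of $G$, gives a
totally acyclic complex.
\smallskip

\emph{Step 4.} Write $S=M_\fp$ for a finitely generated
$\La/\fp\La$-module $M$, and put $X=\sigma M$. Then
$\Sigma(X)\subseteq V(\fp)$. If $\fp\notin\Sigma(X)$, put $X'=X$.
Otherwise $\fp$ is minimal in $\Sigma(X)$, and we take $X'$ from
Step~1. In both cases $\fp\notin\Sigma(X')$ and
$\sigma S\in\Thick(X'_\fp,\sigma(E(\fp)\kos\fp))$. Steps~2 and~3 give
$G\in\Gproj\La$ with $X'_\fp\in\Thick(\sigma G_\fp)$. The assertion
follows because $\sigma$ is fully faithful on
$\bfD^b(\mod\La_\fp)/\Thick(\La_\fp)$.
\end{proof}

\subsection{Passing to the opposite algebra}\label{se:op}

The following proof uses the representing objects of Brown--Comenetz
duality.

\begin{prop}
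If $\La$ satisfies condition \textup{(2)} of Theorem~1, then
$\W(\La^\op)=(\Gproj\La^\op)^\perp$.
\end{prop}
\begin{proof}
One inclusion is in Proposition~\ref{se:tor}. For the other, let
$N\in(\Gproj\La^\op)^\perp$ and fix a prime $\fp$. We work in
$\bfK(\Inj\La_\fp^\op)$. Let $Q$ be the reflection onto the right
orthogonal $\V$ of $\U_\fp$. By Proposition~\ref{se:lg} it suffices to
show that $Q(N_\fp\kos\fp)=0$.

Let $\F$ be the thick subcategory of bounded complexes with cohomology
of finite length; it is generated by the simple modules.
Lemma~\ref{se:tac}(2) gives the following.
\begin{enumerate}
\item[$(*)$] If $Y\in\V$ is acyclic and its terms are direct summands
of finite sums of copies of $E(\fp)$, then $(Z^0Y)\kos\fp\in\F$ and
$Q((Z^0Y)\kos\fp)\cong Y\kos\fp$.
\end{enumerate}

Put $D=\Hom_{R_\fp}(-,E_R(R/\fp))$. Let $\G$ be the thick subcategory
generated by the complexes $(DT_\fp)\kos\fp$, where $T$ runs through
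the finite totally acyclic complexes over $\La$. For each left
$\La_\fp$-module $M$ we have
$\Hom_{\La^\op}(M,DT_\fp)\cong D(T\otimes_\La M)$. This complex is
acyclic for $M=\La_\fp$, for $M=E(\fp)$ and, by \eqref{eq:top}, for
$M=N_\fp$. It has terms of finite length when $M$ is simple. Hence
$DT_\fp\in\V$, and for all $Y\in\G$ and $X\in\F$,
\begin{equation}\label{eq:G}
\Hom(N_\fp,Y)=0\quad\text{and}\quad
\Hom(X,Y)\text{ has finite length over }R_\fp.
\end{equation}

We claim that $Q(\F)\subseteq\G$. A simple right $\La_\fp$-module $S$
is a direct summand of $S\kos\fp$. By the hypothesis and \eqref{eq:D},
it therefore lies in the thick subcategory generated by
$\La_\fp\kos\fp$, $E(\fp)\kos\fp$ and the $G_\fp\kos\fp$ with
$G\in\Gproj\La$. Matlis duality $D$ interchanges the first two objects
up to shift. So $Q(DS)$ lies in the thick subcategory generated by the
objects $Q((DG_\fp)\kos\fp)$, and these have the form
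$(DT_\fp)\kos\fp$ by $(*)$. This proves the claim.

Now fix $X\in\F$. By (C3) and Brown representability there is an
object $Y$ with
\[\Hom(-,Y)\cong D\Hom(X,Q(-)).\]
We show that $Y\in\G$. Clearly $Y\in\V$, so $Y\kos\fp$ is acyclic by
(K3). A power of $\fp$ annihilates $X$ and hence $Y$. Thus
$Y\in\Thick(Y\kos\fp)$ by (K2), and $Y$ is acyclic.

For $s\in\fp$, the complex $Y[s^{-1}]$ is contractible. The map
$Y\to Y[s^{-1}]$ is a degreewise split epimorphism, so we may replace
$Y$ by its $s$-torsion subcomplex. Doing this for the generators of
$\fp$ makes all $Y^n$ $\fp$-torsion. After removing a contractible
summand, we may also assume that each $Z^nY$ is essential in $Y^n$
\cite[Appendix~B]{K1}. For a simple left $\La_\fp$-module $S'$, the
differential of $\Hom_{\La^\op}(S',Y)$ then vanishes, and
\[\Hom_{\La^\op}(S',Y^n)\cong D\Hom(X,QS'[-n]).\]
This has finite length by \eqref{eq:G} and the claim. So $Y^n$ is the
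injective envelope of a module of finite length, and $(*)$ applies to
$Y$. We get $Y\kos\fp\in\G$ from the claim, and hence $Y\in\G$.

Now \eqref{eq:G} gives $\Hom(X,QN_\fp)=0$ for all $X\in\F$. If $C$ is
any compact object, then $C\kos\fp\in\F$, so
$\Hom(C,Q(N_\fp\kos\fp))=0$ by (K3). Thus $Q(N_\fp\kos\fp)=0$.
\end{proof}

\subsection{A characterization via simple modules}\label{se:main}

We can now prove Theorem~1, with one more condition.

\begin{thm}
Conditions \textup{(1)--(5)} of Theorem~1 are equivalent to each other
and to
\begin{enumerate}
\item[(6)] ${}^\perp(\GInj\La)=(\Gproj\La)^\perp$.
\end{enumerate}
\end{thm}
\begin{proof}
Let $(n)^\op$ denote condition $(n)$ for $\La^\op$. Right orthogonal
classes are closed under products, so each of (1) and (6) implies (3).
With Propositions~\ref{se:construct} and~\ref{se:op} we obtain
\[(3)\Rightarrow(2)\Rightarrow(6)^\op\Rightarrow(3)^\op
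\Rightarrow(2)^\op\Rightarrow(6)\Rightarrow(3).\]

(4) $\Leftrightarrow$ $(6)^\op$: By (L3), condition (4) says that
$(\Gproj\La)^\top=(\GProj\La)^\top$. This is $(6)^\op$, by
\eqref{eq:top} and Proposition~\ref{se:tor}.

(6) \& $(6)^\op$ $\Rightarrow$ (1): We have
$(\GProj\La)^\perp\subseteq(\Gproj\La)^\perp=\W(\La)$. Conversely, let
$W\in\W(\La)$. For $G\in\Gproj\La^\op$ and $i>0$,
Proposition~\ref{se:tor} gives
\[\Ext^i_{\La^\op}(G,W^+)\cong\Tor_i^\La(W,G)^+=0.\]
So $W^+\in\W(\La^\op)$ by $(6)^\op$. In the same way
$W^{++}\in\W(\La)$, and so the cokernel of the pure monomorphism
$W\to W^{++}$ lies in $\W(\La)$. Iteration yields a pure acyclic
complex
\[0\longrightarrow W\longrightarrow J^0\longrightarrow J^1
\longrightarrow\cdots\]
with $J^n=N_n^+$ and $N_n\in\W(\La^\op)$.

Let $T$ be a totally acyclic complex of projectives. Each complex
$\Hom_\La(T,J^n)\cong(T\otimes_\La N_n)^+$ is acyclic by
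Proposition~\ref{se:tor}. Hence
$\Hom_\La(T,J)=\varprojlim_n\Hom_\La(T,J/J^{>n})$ is the limit of a
tower of acyclic complexes and epimorphisms, and so it is acyclic. By
(P1), $\Hom_\La(T,W)$ is acyclic as well. Thus
$W\in(\GProj\La)^\perp$.

So (1) is equivalent to (3). Likewise (5) is equivalent to $(3)^\op$,
and the proof is complete.
\end{proof}

\subsection{A characterization via covariant finiteness}\label{se:cov}

We first produce embeddings into modules in $\T(\La)$. If $R$ has a
dualizing complex $\omega$, we write
$(-)^\dagger=\mathbf R\!\Hom_R(-,\omega)$ for the duality between
$\bfD^b(\mod\La)$ and $\bfD^b(\mod\La^\op)$.

\begin{lem}
\begin{enumerate}
\item For each maximal ideal $\fm$ we have $E(\fm)\in\li\T(\La)$.
\item If $R$ has a dualizing complex, then $\T(\La)$ is cogenerating
and equals $\Thick(\La,\La^\dagger)\cap\mod\La$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C\in\bfD^b(\mod\La)$ have no cohomology in negative degrees, and
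let $P$ be a bounded above resolution of $C$ by finitely generated
projectives. Then $H^0C$ embeds in $\Coker(P^{-1}\to P^0)$. This
module is quasi-isomorphic to $P/P^{\ge1}$, so it lies in
$\Thick(\La,C)$.

(1) A finitely generated submodule $X$ of $E(\fm)$ is annihilated by
some $\fm^n$. Let $K$ be the Koszul complex on generators of $\fm^n$.
Then $C=\Hom_R(K,E(\fm))$ is a bounded complex of injectives in
non-negative degrees, its cohomology has finite length, and
$X\subseteq H^0C$. So $X$ embeds in a module in $\T(\La)$. The
inclusion $X\to E(\fm)$ extends to that module, and (L1) applies.

(2) Let $X\in\mod\La$, and let $P'$ be a bounded above resolution of
$X^\dagger$ by finitely generated projectives. For large $n$, the map
$X\to C=(P'^{\,\ge-n})^\dagger$ is bijective on cohomology in degrees
$\le0$. So $X$ embeds in a module in
$\C=\Thick(\La,\La^\dagger)\cap\mod\La$. Since $\La^\dagger$ has
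finite injective dimension, we have $\C\subseteq\T(\La)$. Equality
follows from Proposition~\ref{se:cogen}.
\end{proof}

\begin{thm}
The subcategory $\T(\La)$ is covariantly finite in $\mod\La$ if and
only if $\La$ is virtually Gorenstein and $\T(\La)$ is cogenerating.
\end{thm}
\begin{proof}
Suppose that $\T(\La)$ is covariantly finite. Each injective module is
a direct summand of a product of modules $E(\fm)$ with $\fm$ maximal.
It therefore lies in $\li\T(\La)$, by the lemma and (L2). Applying
(L1) to injective envelopes shows that $\T(\La)$ is cogenerating.

We may thus assume in both directions that $\T(\La)$ is cogenerating.
Then $\W(\La)=\li\T(\La)$ by Proposition~\ref{se:cogen}. By (L2),
covariant finiteness of $\T(\La)$ is now condition (3) of Theorem~1.
\end{proof}

Together with the lemma, this proves Theorem~2 except for the
commutative case, which is treated in \S\ref{se:comm}.

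\subsection{Orders and contravariant finiteness}\label{se:orders}

Let $k$ be a field and $R=k[[x,y]]/(x^2)$. This ring is Gorenstein,
and $\T(R)$ consists of the modules of finite projective dimension. It
is not contravariantly finite in $\mod R$. Indeed, by \cite{T} the
only contravariantly finite resolving subcategories over a complete
Gorenstein local ring are the free modules, the maximal
Cohen--Macaulay modules, and $\mod R$. Following \cite{KMOT}, we
restore the symmetry by shrinking the ambient category. Let $\CM\La$
consist of the modules in $\mod\La$ that are maximal Cohen--Macaulay
over $R$.

\begin{cor}
Let $R$ be Cohen--Macaulay of finite Krull dimension with a canonical
module, and suppose that $\La\in\CM\La$. The following are equivalent.
\begin{enumerate}
\item $\La$ is virtually Gorenstein.
\item $\Thick(\La,\La^\dagger)\cap\CM\La$ is covariantly finite in
$\CM\La$.
\item $\Thick(\La,\La^\dagger)\cap\CM\La$ is contravariantly finite in
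$\CM\La$.
\end{enumerate}
\end{cor}
\begin{proof}
The subcategory in question is $\T_0=\T(\La)\cap\CM\La$. By \cite{AB},
each $M\in\mod\La$ has a surjective right $\CM\La$-approximation
$X_M\to M$ whose kernel $Y_M$ has a finite resolution by summands of
finite sums of copies of $\La^\dagger$. So $Y_M\in\T(\La)$, and
$X_M\in\T_0$ whenever $M\in\T(\La)$.

(1) $\Rightarrow$ (2): By \S\ref{se:cov}, a module $X\in\CM\La$ has a
left $\T(\La)$-approximation $X\to M$. Any lift $X\to X_M$ is a left
$\T_0$-approximation.

(2) $\Rightarrow$ (1): Let $M\in\mod\La$, and let $X_M\to C$ be a left
$\T_0$-approximation. Each map from $X_M$ to a module $N\in\T(\La)$
lifts to $X_N\in\T_0$, so $X_M\to C$ is a left
$\T(\La)$-approximation. It is injective since $\T(\La)$ is
cogenerating. The induced map $M\to C/Y_M$ is then a left
$\T(\La)$-approximation, and Theorem~\ref{se:cov} applies.

(1) $\Leftrightarrow$ (3): The duality $(-)^\dagger$ between $\CM\La$
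and $\CM\La^\op$ turns (3) into condition (2) for $\La^\op$. Now use
the left-right symmetry in Theorem~1.
\end{proof}

\subsection{Commutative rings}\label{se:comm}

We use two results from commutative algebra. The first is due to
Christensen, Piepmeyer, Striuli and Takahashi \cite{CPST}: if the
residue field of a complete local ring $A$ has a right
$\Gproj A$-approximation, then $A$ is Gorenstein or all modules in
$\Gproj A$ are free. The second is \cite[Corollary~6.3.4]{AIL}: a
finitely generated module has finite G-dimension, that is, a syzygy in
$\Gproj R$, if this holds at each maximal ideal. Let $k(\fp)$ denote
the residue field of $R_\fp$.

\begin{thm}
For a commutative noetherian ring $R$ the following are equivalent.
\begin{enumerate}
\item $R$ is virtually Gorenstein.
\item $\T(R)$ is covariantly finite in $\mod R$.
\item For each prime $\fp$, we have $k(\fp)\in\D(R_\fp)$, or $R_\fq$
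is Gorenstein for all primes $\fq\supseteq\fp$.
\item For each maximal ideal $\fm$, the ring $R_\fm$ is Gorenstein or
all Gorenstein projective $R_\fm$-modules are projective.
\end{enumerate}
\end{thm}
\begin{proof}
(1) $\Rightarrow$ (3): Suppose $k(\fp)\notin\D(R_\fp)$. By Theorem~1
there is $G\in\Gproj R$ such that $G_\fp$ is not free. Let
$\fq\supseteq\fp$, let $A$ be the completion of $R_\fq$, and put
$k=k(\fq)$. Then $G\otimes_RA$ is a non-free module in $\Gproj A$. By
\cite{CPST} it suffices to find a right $\Gproj A$-approximation
of~$k$.

For $X\in\bfD^b(\mod A)$, consider the functor
$h_X(T)=H^0\Hom_A(T,X)$ on the homotopy category of finite totally
acyclic complexes over $A$. This category is triangulated, so the
finitely presented functors on it are closed under kernels, cokernels
and extensions. Hence the $X$ with $h_X$ finitely presented form a
thick subcategory. It contains $\Gproj A$, where $h_X$ is
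representable, and $E(\fq)\kos\fq$, where $h_X=0$. By
Proposition~\ref{se:construct} and base change to $A$, it contains
$k$. Now $h_k(T)$ is the group of maps $\Coker(T^{-1}\to T^0)\to k$
modulo those that factor through a projective. A generator of $h_k$,
together with $A\to k$, therefore gives the approximation.

(3) $\Rightarrow$ (1): If $R_\fq$ is Gorenstein for all
$\fq\supseteq\fp$, then $R/\fp$ has a syzygy $G\in\Gproj R$ by
\cite{AIL}. So $k(\fp)\in\Thick(R_\fp,G_\fp)$. Thus condition (2) of
Theorem~1 holds at every prime.

(1) \& (3) $\Rightarrow$ (2): By Theorem~\ref{se:cov} we must show
that $\T(R)$ is cogenerating. If $R_\fq$ is not Gorenstein, then
$k(\fq)\in\D(R_\fq)$ by (3). Hence $\T(R)$ contains each $M\in\mod R$
such that $M_\fq$ has finite projective dimension whenever $R_\fq$ is
Gorenstein.

By primary decomposition, it suffices to embed a module $X$ with a
single associated prime $\fp$. If $R_\fp$ is not Gorenstein, then
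$X_\fq=0$ whenever $R_\fq$ is Gorenstein, and $X\in\T(R)$. Let $R_\fp$
be Gorenstein of dimension $d$. Choose $d$ elements in the annihilator
of $X$ that generate an ideal $\fa$ of height $d$. They form a regular
sequence in each Gorenstein ring $R_\fq$ with $\fq\supseteq\fa$, so
$R/\fa\in\T(R)$. The local ring $(R/\fa)_\fp$ is artinian and
self-injective, so $X_\fp$ embeds in $(R/\fa)_\fp^n$ for some $n$.
Clearing denominators gives a map $X\to(R/\fa)^n$. Its kernel vanishes
at $\fp$ and is therefore zero.

(2) $\Rightarrow$ (1): See Theorem~\ref{se:cov}.

(3) $\Leftrightarrow$ (4): Let $A=R_\fm$. By (P1), all Gorenstein
projective $A$-modules are projective if and only if they are all
flat. By Proposition~\ref{se:tor} and Theorem~\ref{se:fg}, this means
$\W(A)=\Mod A$, or equivalently $\T(A)=\mod A$. By the definition of
$\T(A)$, that holds precisely when $k(\fp)\in\D(R_\fp)$ for all
$\fp\subseteq\fm$. Since the Gorenstein property localizes, (3) and
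(4) are equivalent.
\end{proof}

This completes the proofs of Theorems~2 and~3.

\subsection{Examples}

Consider the one-dimensional Cohen--Macaulay rings
\[A_1=\mathbb C[[x,y,z]]/(x^2,xz,yz)\quad\text{and}\quad
A_2=\mathbb C[[x,y,z]]/(x,y)^2.\]
By a theorem of Lech \cite{L}, a complete local ring of positive depth
that contains a field is the completion of a noetherian local domain.
Choose such domains $R_1$ and $R_2$ for $A_1$ and $A_2$. For related
examples see \cite[\S5]{KMOT}.

\begin{prop}
The rings $R_1$ and $R_2$ are virtually Gorenstein, and $R_2$ has no
dualizing complex. The ring $A_1$ is not virtually Gorenstein,
although its residue field lies in $\D(A_1)$.
\end{prop}
\begin{proof}
The ring $B=\mathbb C[x,y]/(x,y)^2$ is the quotient of $A_1$ by the
regular element $y-z$, and of $A_2$ by $z$. So over $A_i$ the module
$B$ has finite projective dimension, and its Matlis dual $B^\vee$ has
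finite injective dimension. As these modules have finite length, the
same holds over $R_i$. The exact sequence
\[0\longrightarrow\mathbb C^3\longrightarrow B^2\longrightarrow
B^\vee\longrightarrow0\]
shows that the residue field lies in $\D(A_i)$ and in $\D(R_i)$. The
only other prime of $R_i$ is zero, where $R_i$ localizes to a field.
So $R_i$ is virtually Gorenstein by Theorem~\ref{se:comm}.

The generic formal fibre of $R_2$ is $(A_2)_{(x,y)}$. It is not
Gorenstein, which excludes a dualizing complex. Finally, $A_1$ is not
Gorenstein, while its localization at $\fp=(x,z)$ is Gorenstein and
not regular. So $k(\fp)\notin\D((A_1)_\fp)$, and condition (3) of
Theorem~\ref{se:comm} fails.
\end{proof}

\begin{rem}
Thus the property does not pass to completions, and in Theorem~1(2) it
is not enough to consider maximal ideals. The ring $A_1$ also shows
that the equality $\T(\La)=(\GProj\La)^\perp\cap\mod\La$ from
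\cite[Theorem~2]{BK} does not extend to Noether algebras. Indeed, by
Proposition~\ref{se:tor} the class $(\GProj A_1)^\top=\W(A_1)$
contains all artinian modules. By Matlis duality, $(\GProj A_1)^\perp$
then contains $\mod A_1$, whereas $A_1/\fp\notin\T(A_1)$.
\end{rem}

\end{document}
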